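\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[Lemma]{Example}
\newcommand{\X}{\mathfrak X}
\newcommand{\oG}{\overline G}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Oo}{\mathrm{O}}

\title{On the number of maximal solvable subgroups and maximal $\pi$-subgroups in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite group $G$ has at most $|G|$ maximal solvable subgroups. The bound is best possible up to a constant factor. We also prove that, for every set $\pi$ of primes, $G$ has at most $|G|^c$ maximal $\pi$-subgroups, where $c$ is an absolute constant.
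\end{abstract}

\section{Introduction}

Throughout, $\pi$ is a set of primes, and all groups other than algebraic ones are finite. Following H.~Wielandt \cite{Wie}, a nonempty class $\X$ of groups is called \emph{complete} if it is closed under subgroups, quotients and extensions. The main examples are the $\pi$-groups and the solvable groups. A subgroup of $G$ is \emph{$\X$-maximal} if it is maximal by inclusion among the $\X$-subgroups of $G$. Put
$$s_\X(G)=\sum|G:H|,$$
where $H$ runs over representatives of the conjugacy classes of $\X$-maximal subgroups. This is an upper bound for the number of such subgroups. Maximal solvable subgroups are self-normalizing, so for them the bound is exact. We denote their number by $m(G)$.

For the class of $p$-groups, Sylow's theorem gives one conjugacy class and $s_\X(G)\le|G|$. D.\,O.~Revin and E.\,P.~Vdovin \cite{RV} proved that the $\pi$-Hall subgroups of a simple group form at most nine classes. They also showed that no constant bound holds for arbitrary groups. Moreover, Hall subgroups often do not exist, while $\X$-maximal subgroups always do. We show that the counting part of Sylow's theorem survives with no hypothesis on the group. Both theorems below depend on the classification of finite simple groups.

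\begin{Theo}\label{main}
The number of maximal solvable subgroups of a finite group $G$ is at most the product of the orders of its nonabelian composition factors. In particular, $m(G)\le|G|$.
\end{Theo}

\begin{Theo}\label{poly}
There is an absolute constant $c$ such that $s_\X(G)\le|G|^c$ for every finite group $G$ and every complete class $\X$. In particular, $G$ has at most $|G|^c$ maximal $\pi$-subgroups for each $\pi$.
\end{Theo}

The next example shows that the linear order of the first bound cannot be lowered, that the number of classes can be a positive power of $|G|$, and that closure under extensions is needed.

\begin{ex}
The group $\Alt_5$ has $21$ maximal solvable subgroups. If $p\equiv\pm1\pmod 8$ is prime, then $G=\mathrm{PSL}_2(p)$ has $|G|/12$ maximal subgroups isomorphic to $\Sym_4$. The group $\mathrm{SL}_3(2)^t$ has $2^t$ classes of $\{2,3\}$-Hall subgroups. An extraspecial group of order $2^{1+2t}$ has more than $2^{t^2/2}$ maximal abelian subgroups.
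\end{ex}

\begin{Cor}\label{cor}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] For every $n$, the maximal solvable subgroups of $G$ of order at most $n$ form at most $n$ conjugacy classes.
\item[(b)] At most $|G|$ maximal subgroups of $G$ are solvable.
\end{itemize}
\end{Cor}

We now describe earlier work. G.\,E.~Wall \cite{Wall} proved that a solvable group $G$ has at most $|G|$ maximal subgroups, and conjectured this for all groups. Counterexamples were found by R.~Guralnick, T.~Hodge, B.~Parshall, L.~Scott and F.~L\"ubeck, see \cite{Lue}. M.~Liebeck, L.~Pyber and A.~Shalev \cite{LPS} proved a bound $O(|G|^{3/2})$. Thus Wall's inequality fails for maximal subgroups, but holds for maximal solvable subgroups.

Pyber \cite{Pyb} proved that $\Sym_n$ has at most $2^{17n}$ classes of maximal solvable subgroups; see \cite[Theorem 8.6]{RT} for the transitive ones. As far as we recall, the suggestion of a polynomial bound on $m(G)$ for arbitrary $G$ is also his. We know of no published proof of such a bound. The structure theory used in Sections 3 and 5 goes back to C.~Jordan and D.\,A.~Suprunenko, and a modern account is \cite{Kor}. The study of $\X$-maximal subgroups through their intersections with composition factors is Wielandt's method \cite{Wie,GRV}. The summation over maximal subgroups in Section 8 is borrowed from work on random generation \cite{MS}.

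We do not know whether $c=1$ works for every complete class.

\section{Notation and preliminary results}

We use the notation of \cite{Atlas} and \cite{KL}, with $L_n^+=L_n=\mathrm{PSL}_n$ and $L_n^-=U_n=\mathrm{PSU}_n$. Decimal numbers in estimates are rounded up.

In this section $\X$ is a complete class and $\pi$ is the set of primes dividing the orders of its members. An $\X$-maximal subgroup contains every $\X$-subgroup that it normalizes. We use this fact, and the solvability of outer automorphism groups of simple groups, without comment.

\begin{Lemma}[Wielandt--Hartley, see \cite{RSV}]\label{WH}
If $N\trianglelefteq G$ and $H$ is $\X$-maximal in $G$, then $N_N(H\cap N)/(H\cap N)$ is a $\pi'$-group.
\end{Lemma}

For a nonabelian simple group $T$, let $\mathcal U(T)$ be the set of intersections of $T$ with the $\X$-maximal subgroups of $\Aut(T)$. Put
$$a(T)=\sum_{U\in\mathcal U(T)}|N_T(U):U|.$$
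For $T$ of prime order $r$, put $a(T)=1$ if $r\in\pi$, and $a(T)=r$ otherwise. For any $G$, let $a(G)$ be the product of $a(T)$ over its composition factors.

\begin{Lemma}\label{red}
If $K\le G$, then $s_\X(K)\le s_\X(G)$. Moreover, $s_\X(G)\le a(G)$.
\end{Lemma}

\begin{proof}
The number $s_\X(G)$ is the size of the $G$-set $\bigsqcup G/H$, with one orbit for each class of $\X$-maximal subgroups. Each $\X$-maximal subgroup of $K$ is the stabilizer in $K$ of a point of this set, and nonconjugate subgroups belong to different $K$-orbits. This proves the first claim.

Let $N$ be a minimal normal subgroup of $G$. Fix $U$ and consider the $\X$-maximal subgroups $H$ with $H\cap N=U$. They lie in $K=N_G(U)$. Put $L=N_N(U)$. As $L/U$ is a $\pi'$-group, the Schur--Zassenhaus theorem shows that $HL/L$ is $\X$-maximal in $K/L$ and determines $H$ up to conjugacy. Since $K/L$ embeds in $G/N$, we get
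$$\sum_{H\cap N=U}|N_G(H):H|\le|L:U|\,s_\X(K/L)\le|N_N(U):U|\,s_\X(G/N).$$
By induction it remains to show that $\sum_U|N_N(U):U|\le a(N)$. This is clear for abelian $N$.

Let $N=T_1\times\dots\times T_k$ with $T_i$ nonabelian simple. Then $H$ normalizes the product of the projections $U_i$ of $U$, so $U=U_1\times\dots\times U_k$. Let $H_i$ be an $\X$-maximal subgroup of $\Aut(T_i)$ containing the image of $N_H(T_i)$. The $H$-conjugates of $H_i\cap T_i$ generate their direct product, which therefore lies in $H$. Hence $U_i=H_i\cap T_i\in\mathcal U(T_i)$, as required.
\end{proof}

Until Section 8, $\X$ is the class of solvable groups. Define the \emph{weight} $w(G)=a(G)/|G|$. It is multiplicative over composition factors and equals $1/|G|$ for solvable $G$. For nonabelian simple $T$, Lemma \ref{WH} shows that $U\mapsto N_{\Aut(T)}(U)$ is a bijection from $\mathcal U(T)$ onto the maximal solvable subgroups of $\Aut(T)$. Thus $w(T)=m(\Aut(T))/|T|$.

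\begin{Lemma}\label{cover}
Let $N\trianglelefteq A$.
\begin{itemize}
\item[(a)] A maximal solvable subgroup $H$ of $A$ is determined by $H\cap N$ together with any solvable subgroup $Y/N$ containing $HN/N$.
\item[(b)] Suppose that $A/N$ is solvable and $A$ acts on a set. Then at most $|N|\sum_x w(N_x)$ maximal solvable subgroups of $A$ have a fixed point, where $x$ runs over representatives of the $N$-orbits.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Lemma \ref{WH}, $N_Y(H\cap N)$ is solvable, so it equals $H$.

(b) Sum $m(A_x)\le a(A_x)=|N_x|w(N_x)$ over all points $x$.
\end{proof}

Theorem \ref{main} is now equivalent to the inequality $w(S)\le1$ for nonabelian simple $S$. This inequality and all the bounds in Sections 3--7 are proved by one induction on the order. So all of them may be used for proper sections of the group under consideration.

\section{Maximal solvable subgroups in symmetric groups}

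\begin{Lemma}\label{alt}
We have $w(\Alt_7)\le0.181$, $w(\Alt_8)\le1/8$, and $w(\Alt_n)\le1/10$ for $n\ge9$.
\end{Lemma}

\begin{proof}
Let $n!\,t_n$ and $n!\,t_n'$ be the numbers of transitive and of primitive maximal solvable subgroups of $\Sym_n$. An imprimitive transitive one is a wreath product of two transitive ones, so
$$t_n\le t_n'+\sum_{ab=n,\ a,b>1}t_a^{\,b}\,t_b.$$
Here $t_n=1/n!$ for $n\le4$, and $t_5=1/20$, $t_6=5/144$, $t_7=1/42$.

We have $t'_n=0$ unless $n=r^k$ with $r$ prime, and then $t_n'\le w(\GL_k(r))/n$. Thus $t_r'=1/(r^2-r)$, $t_9'\le1/432$, $t'_{16}\le1/128$ and $t'_{32}\le0.28/32$. Directly, $t_8'=1/168$. For the other proper prime powers $n>8$ we have $t_n'\le1/(2n(r-1))$. The weights of linear groups are taken from Lemma \ref{lie}. For $n\ge8$ the primitive terms sum to less than $0.1$ and the imprimitive ones to less than $0.01$. Also $t_n\le0.01$ for every $n\ge8$.

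A maximal solvable subgroup is the direct product of its transitive constituents. Its orbits of length at most $4$ have distinct lengths, and any two of them cover more than four points. Hence $\sum m(\Sym_n)x^n/n!$ is bounded coefficientwise by $f(x)\exp\bigl(\sum_{k\ge5}t_kx^k\bigr)$, where
$$f(x)=1+x+\frac{x^2}2+\frac{x^3}6+\frac{x^4}{24}+\frac{x^5}8+\frac{x^6}{48}+\frac{x^7}{144}+\frac{x^9}{288}.$$
The coefficients for $n=7,8,9$ are at most $0.0905$, $0.06$ and $0.044$. For $n\ge10$, the terms involving some $t_k$ with $k\ge8$ contribute at most $0.01f(1)\exp(0.22)<0.036$, and the others at most $0.013$. Finally, $w(\Alt_n)=2m(\Sym_n)/n!$ for $n\ge7$.
\end{proof}

\section{Maximal solvable subgroups in groups of Lie type}

Let $\oG$ be an adjoint simple algebraic group in characteristic $p$, of rank $l$, with root system $\Phi$. Let $\sigma$ be a Frobenius map and $G=\oG_\sigma$. Let $q$ be the usual parameter, which is irrational for the Suzuki and Ree groups. Let $A$ be the centralizer of $\sigma$ in the group generated by the inner, graph and field automorphisms of $\oG$, taken modulo $\langle\sigma\rangle$. Then $A/G$ is solvable and $A$ permutes the $\sigma$-stable closed subgroups. If $G$ is nonsolvable with socle $S$, then $A=\Aut(S)$ \cite[\S2.5]{GLS}, and we put $d=|G:S|$.

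A maximal solvable subgroup $H$ of $A$ is of the \emph{first kind} if it normalizes a proper $\sigma$-stable parabolic subgroup. By the Borel--Tits theorem this happens whenever $H$ normalizes a nontrivial $p$-subgroup of $G$. Otherwise $H$ is of the \emph{second kind} if it normalizes a $\sigma$-stable maximal torus, and of the \emph{third kind} if it does not.

Let $\beta|G|$ be the number of subgroups of the third kind. Let $\gamma|G|$ be the number of those of the second kind that are not equal to the normalizer in $A$ of a $\sigma$-stable maximal torus. If the Weyl group is solvable, then $\gamma=0$.

\begin{Lemma}\label{three}
Suppose $S=O^{p'}(G)$. Let $\alpha=\sum w(P)$, over representatives $P$ of the classes of proper parabolic subgroups of $S$. Then
\begin{equation}\label{basic}
w(S)\le\alpha+\frac{q^{|\Phi|}}{|S|}+d(\beta+\gamma),\qquad
\alpha\le\sum_{j=1}^l\binom lj q^{-jl+j(j-1)/2}.
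\end{equation}
For classical $S$, the terms with $j<l$ may be halved.
\end{Lemma}

\begin{proof}
The first inequality follows from Lemma \ref{cover}(b) and Steinberg's theorem that there are $q^{|\Phi|}$ $\sigma$-stable maximal tori \cite[\S25]{MT}.

The sum of the simple roots along any path of the Dynkin diagram is a root. So deleting $j$ nodes gives $|O_p(P)|\ge q^{jl-j(j-1)/2}$. By induction $w(P/O_p(P))\le1$. If $S$ is classical and $j<l$, then $P/O_p(P)$ is nontrivial and its composition factors have weight at most $1/2$.
\end{proof}

\begin{Lemma}\label{A1}
Let $l=1$. Then $\beta=0$ for even $q$, and $\beta\le1/24$ for odd $q$. Hence $w(L_2(q))\le1/2$. For $q=4,7,8,9,11$ the weight is at most $0.35$, $0.423$, $0.145$, $0.337$, $0.285$, respectively.
\end{Lemma}

\begin{proof}
A subgroup of the third kind normalizes no nontrivial cyclic subgroup of $G$. So $q$ is odd, and the subgroup is the normalizer of a four-group contained in $L_2(q)$. There are $|G|/24$ such four-groups. Now use \eqref{basic} with $\alpha=(q+1)/|S|$, and the isomorphism $L_2(5)\simeq L_2(4)$.
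\end{proof}

\section{Maximal solvable subgroups in classical groups}

Let $l\ge2$, and let $I=I(V)$ be $\GL_n^\eta(q)$, $\Sp_n(q)$ or $\Oo_n^\eta(q)$. In the orthogonal case $n\ge7$, and $n$ is even if $q$ is even. The ratio $|I|/|G|$ equals $q-\eta$, $1$ or $2$, respectively.

Extend $I$ by similarities, field automorphisms and, for $\GL_n(q)$, the inverse-transpose map. The resulting group $\Gamma$ permutes the orthogonal decompositions of $V$. For $\GL_n(q)$ these are arbitrary direct decompositions, and the inverse-transpose map acts by duality. The group $\Gamma$ maps onto a subgroup $A_0$ of $A$ with solvable kernel. We have $A_0=A$, except that $|A:A_0|=2$ for $\Sp_4(2^f)$ and $|A:A_0|=3$ for $\mathrm P\Omega_8^+(q)$.

A \emph{block} is a nondegenerate subspace $X$ (any subspace in the linear case) together with a subgroup $F\le I(X)$ of one of the following forms.
\begin{itemize}
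\item[(i)] A block \emph{of type $(e,m)$}, of \emph{size} $em$. The centralizer of $Z(F)$ in $I(X)$ is the isometry group $J=\GL_m^\pm(q^e)$ of a linear or unitary structure over an extension field. The group $F$ is absolutely irreducible in $J$, is a central product of $Z(J)$ and extraspecial groups, and has no noncentral characteristic abelian subgroup. In particular, every prime divisor of $m$ divides $|Z(J)|$. We exclude $J=1$.
\item[(ii)] The space is symplectic or orthogonal, $q$ is odd, and $F\not\simeq D_8$ is an absolutely irreducible extraspecial group of order $2^{1+2k}$. The size is $2^{k-1}$.
\item[(iii)] A \emph{line}: $X$ is an orthogonal space of dimension $1$, and $F=\{\pm1\}$.
\item[(iv)] A \emph{degenerate} block: $F=1$, and $I(X)$ is $\GL_1(2)$, $\Oo_2^+(2)$ or $\Oo_2^+(3)$.
\end{itemize}
A \emph{frame} is an orthogonal decomposition of $V$ into blocks such that the number of lines is not $2$, and such that a degenerate block, if present, is the only block of form (iii) or (iv). A frame is \emph{ordinary} if, apart from at most one block of form (iii) or (iv), all its blocks have types $(e,1)$ and no five of them are isometric. An ordinary frame determines a $\sigma$-stable maximal torus with solvable normalizer.

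\begin{Lemma}\label{frame}
Let $H$ be a maximal solvable subgroup of $\Gamma$ that normalizes no nontrivial $p$-subgroup of $G$. Then $H$ stabilizes a frame.
\end{Lemma}

\begin{proof}
Let $Z$ be maximal among the $H$-invariant abelian $p'$-subgroups of $I$. Decompose $V$ into homogeneous $Z$-components, joining each to its dual when there is a form. We get $V=V_1\perp\dots\perp V_s$ and $C_I(Z)=\prod J_i$. Each $J_i$ is a group $\GL^\pm_m(q^e)$, or a symplectic or orthogonal group over $\mathbb F_q$. By maximality of $H$, we have $H\cap\prod J_i=\prod H_i$ with $H_i\le J_i$.

Suppose $J_i$ is orthogonal and $p=2$. The hypothesis and the choice of $Z$ show that $H_i\cap\Omega(V_i)$ has trivial Fitting subgroup. Then $\Omega(V_i)=1$ by Lemma \ref{WH}, and $V_i=C_V(Z)$ is a degenerate block.

In all other cases $F_i=F(H_i)$ is a $p'$-group. By the choice of $Z$, its characteristic abelian subgroups consist of scalars of $J_i$. By P.~Hall's theorem \cite[\S1]{MW}, $F_i$ is a central product of the scalar group and extraspecial groups. The group $D=\prod C_{J_i}(F_i)$ is $H$-invariant, and $H\cap D$ is central in $D$. So $D\le H$ by Lemma \ref{WH}, and $C_{J_i}(F_i)$ consists of scalars. This centralizer is the full isometry group of the multiplicity space of $F_i$. Hence $F_i$ is absolutely irreducible and $(V_i,F_i)$ is a block.

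If exactly two lines occur, replace them by their sum $X$. This is a block of type $(1,1)$ with $F=\mathrm{SO}(X)$, or a degenerate block.
\end{proof}

The \emph{weight} of a block is $w(N_{I(X)}(F))$. The stabilizer of a frame in $I$ is a direct product of wreath products. Its weight is therefore $\prod u^kw(\Sym_k)$, with one factor for each isometry class of blocks, $u$ being its weight and $k$ its multiplicity.

Let $\delta$ be $|I|/|G|$ times the total weight of the classes of nonordinary frames. By Lemma \ref{cover}(b), at most $\delta|G|$ maximal solvable subgroups of $A_0$ stabilize such a frame. Hence
$$\beta+\gamma\le\delta\quad\text{whenever }A_0=A.$$

The normalizers of blocks are given in \cite[\S\S4.2, 4.3, 4.6]{KL}. The classes of blocks of type $(e,1)$ have total weight at most
$$u_e=\frac1{e(q^e-\eta^e)}\qquad\text{or}\qquad u_e=\frac1{2e(q^e-1)}+\frac1{2e(q^e+1)}.$$
The first formula is for linear and unitary groups, with $u_1=0$ for $\GL_n(2)$. The second is for the other groups, with the first summand of $u_1$ omitted when $q\le3$.

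The total weight for type $(e,m)$ is at most $\lambda_mu_e$. Here $m^2\lambda_m$ is the product of $w(\Sp_{2k}(r))$ over the prime powers $r^k$ exactly dividing $m$. For $r=2$ and $k\ge2$ we take instead the larger of this factor and $w(\Oo^+_{2k}(2))+w(\Oo^-_{2k}(2))$. By induction,
$$\lambda_2=\tfrac1{24},\qquad\lambda_3=\tfrac1{216},\qquad\lambda_4\le\tfrac1{80},\qquad\lambda_m\le\tfrac1{2m^2}\quad(m\ge2),$$
and $\lambda_m\le1/(4m^2)$ if $m$ is not a power of $2$. So $\sum_{m\ge2}\lambda_m<0.12$.

For given $k$, the blocks (ii) have total weight $4^{-k}w(\Oo^\pm_{2k}(2))$, with sign $-$ in the symplectic case and $+$ in the orthogonal case. There are two classes of lines, each of weight $1/2$. The degenerate blocks have weights $1$, $1/2$ and $1/4$.

\begin{Lemma}\label{delta}
The number $\delta$ has the following bounds.
\begin{itemize}
\item[(a)] $\delta\le1/16$ for odd $q$, $\delta\le1/36$ for even $q$, and always $d\delta\le1/4$.
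\item[(b)] In type $A_2$, $\delta\le0.0255$ for odd $q$ and $\delta\le1/216$ for even $q$.
\item[(c)] In type $D_4$, $\delta\le1/40$ for odd $q$ and $\delta\le0.002$ for even $q$.
\end{itemize}
\end{Lemma}

\begin{proof}
For blocks (i) and (ii), replace $w(\Sym_k)$, $k\ge0$, by the nonincreasing majorant $\omega_k=1,1,\frac12,\frac15,\frac15,\dots$. Let $b_j$ be the resulting total weight of the multisets of such blocks of total size $j$, and let $B=\sum_{j\ge0}b_j$. We estimate $B$ by means of
$$\sum_k\omega_ku^k\le\exp(1.04u)\qquad(0\le u\le1/2).$$

A nonordinary multiset contains a block (i) with $m>1$, or a block (ii), or a class of $k\ge5$ isometric blocks of type $(e,1)$. In the last case give the whole class the weight $u^k/5$ and the size $ke$. Let $p_j$ be the total weight of these three sorts of objects of size $j$. Removing one of them shows that the nonordinary multisets of size $j$ have total weight
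$$b_j^*\le\sum_ip_ib_{j-i}.$$

\emph{Linear and unitary groups.} Put $\theta_e=(q-\eta)u_e$ and $P_j=(q-\eta)p_j$. For $\GL_n(2)$ we have $P_j<0.003$ and $B<1.4$, and the degenerate block at most doubles the estimate. In the other cases $\delta\le\sum P_jb_{n-j}$ and $\sum u_e<0.58$, so $B<2$.

For even $q$, only odd $m$ occur and $\sum_{e\ge2}\theta_e<0.7$. This gives $P_j\le0.0135$, whence $\delta\le0.027$.

For odd $q$ we have $\theta_2\le1/4$ and $\sum_{e\ge3}\theta_e<0.07$. This gives $P_2=1/24$ and $P_j\le0.023$ for $j\ge3$. Also $b_j\le1/2$ for $j\ge1$, since either $b_1=1/2$ or $B<3/2$. Hence
$$\delta\le0.023B+(1/24-0.023)/2<1/16.$$
For $n=3$ we have $\delta\le P_3+P_2b_1$, which proves (b).

If $d\ge5$, then $q-\eta\ge5$, so $\sum\theta_e<1.2$ and $\sum e\theta_e<1.44$. Therefore $(q-\eta)(B-1)<1.7$. As $m\lambda_m\le1/12$ for $m\ge2$, also $nP_n<1/8$. Since $d\le\min(n,q-\eta)$, we get $d\delta<1/8+1.7/24<1/4$.

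\emph{Symplectic and orthogonal groups, $q$ even.} Here $\sum u_e<0.37$, $p_j<0.004$ and $B<1.54$. Allowing for a degenerate block, $\delta\le2\cdot\frac32\cdot0.004B<1/36$. In type $D_4$ only blocks of type $(1,3)$ matter, and $\delta\le2u_1(u_1+1/2)/216<0.002$.

\emph{Symplectic groups, $q$ odd.} Here $\sum u_e<0.24$, $B<1.42$, $p_1=1/24$, and $p_j\le0.023$ for $j\ge2$. So $\delta\le0.023+0.42/24<1/16$.

\emph{Orthogonal groups, $q$ odd.} Treating $q=3$ and $q\ge5$ separately, we find
$$p_j\le0.01,\qquad B\le1.34,\qquad b_1\le0.21,\qquad\sum_{j\ge2}b_j\le0.15.$$
The systems of $k$ lines have total weight $a_k=2^{-k}\sum_iw(\Sym_i)w(\Sym_{k-i})$. Thus $a_1=1$, $a_3=1/6$, $a_4=1/24$, $a_5\le0.019$, $a_6\le0.012$, $a_7\le0.0056$, and $a_k\le0.0021$ for $k\ge8$.

For odd $n$, the two isometry types of $V$ share the total weight equally, which cancels the factor $|I|/|G|=2$. So
$$\delta\le b_l^*+\sum_{k\ge3}a_kb_{(n-k)/2}\le0.0134+0.0056+0.019\cdot0.21+0.15/6<1/16.$$
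For even $n$,
$$\delta\le2\Bigl(b_l^*+\tfrac14b_{l-1}^*+\sum_{k\ge4}a_kb_{(n-k)/2}\Bigr)
\le2(0.017+0.0021+0.0026+0.0063)<1/16,$$
where the term $\frac14b_{l-1}^*$ occurs only for $q=3$.

Let $n=8$. For $q=3$, the numbers $b_1,b_2,b_3^*,b_4^*$ are at most $0.125$, $0.071$, $0.0014$, $0.0055$. For $q\ge5$, the numbers $b_1,b_2,b_4^*$ are at most $0.209$, $0.052$, $0.0053$. In both cases $\delta\le1/40$.
\end{proof}

\section{Exceptional groups and exceptional automorphisms}

We keep the notation of Section 4. Let $K$ be a $\sigma$-stable connected reductive subgroup of $\oG$. Each $\sigma$-orbit of simple components of $K$ has its own adjoint finite group $G_i$, group $A_i$ and number $\beta_i$. Put
$$\beta(K)=\frac1{|Z(K)^\circ_\sigma|}\sum_i\beta_i\prod_{j\ne i}w(G_j).$$
If all $w(G_j)\le1/2$, then $\beta(K)\le\max\beta_i$. We make the convention $\beta(1)=1$. A subgroup of $\oG$ is \emph{toral} if it lies in a torus.

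\begin{Lemma}\label{rec}
Consider the maximal solvable subgroups $H\le A$ of the third kind.
\begin{itemize}
\item[(a)] Fix a $\oG$-class of connected reductive subgroups $K$ of maximal rank, and put $W_K=N_{\oG}(K)/K$. If $W_K$ is solvable, then at most $|G|\max\beta(K)$ subgroups $H$ normalize a $\sigma$-stable member of the class. For $A_1^7<E_7$ and $A_1^8<E_8$ the same holds with an extra factor $3/2$.
\item[(b)] Fix a $\oG$-class of elementary abelian $p'$-subgroups $E$, and put $W_E=N_{\oG}(E)/C_{\oG}(E)$. Let $\mu|W_E|$ be the number of irreducible maximal solvable subgroups of $N_{\GL(E)}(W_E)$. Count the $H$ that have a minimal normal subgroup $E\le G$ in this class and normalize no proper $\sigma$-stable connected subgroup of maximal rank. Their number is at most $\mu|G|\max\beta(C_{\oG}(E)^\circ)$.
\end{itemize}
\end{Lemma}

\begin{proof}
In (b) put $K=C_{\oG}(E)^\circ$. As in the proof of Lemma \ref{red}, $H$ determines maximal solvable subgroups $H_i\le A_i$ containing the groups it induces on the factors. We take $H_i=A_i$ if $A_i$ is solvable.

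If some $H_i$ is of the first kind, so is $H$. If all are of the second kind, then $H$ normalizes a $\sigma$-stable maximal torus of $K$, and also its centralizer. For $K\ne1$ this is excluded. So some $H_i$ is of the third kind, and there are at most $\beta(K)|K_\sigma|$ possible tuples $(H_i)$. By Lemma \ref{cover}(a), each tuple comes from at most $m(N_A(K)/K_\sigma)$ subgroups $H$ in (a), and from at most $\mu|W_E|$ in (b).

If $\oG$ acts transitively on a variety, compatibly with $\sigma$, the Lang--Steinberg theorem \cite[\S21]{MT} gives
$$\sum_{x=x^\sigma}|(\oG_x)^\circ_\sigma|=|G|.$$
For (a), apply this to the class of $K$. In the two special cases $W_K$ is $\GL_3(2)$ or $\mathrm{AGL}_3(2)$, and only the split form has nonsolvable $N_G(K)/K_\sigma$. This form accounts for $1/|W_K|$ of the sum, and $a(W_K)\le71$. For (b), apply the formula to the orbit of an ordered basis of $E$, in which each subgroup is counted $|W_E|$ times.
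\end{proof}

\begin{Lemma}\label{beta}
In type $B_2$ with $p=2$, we have $\beta\le1/36$. In the types of Table \ref{T1}, the number $\beta$ is bounded as shown there.
\end{Lemma}

\begin{table}[ht]\centering\small
\caption{Subgroups used in Lemma \ref{beta}}\label{T1}
\begin{tabular}{|l|p{4.4cm}|p{3.4cm}|l|l|}\hline
$\oG$&$K$&$E$ $(C_{\oG}(E)^\circ)$&$p$ odd&$p=2$\\\hline
$D_4$&$A_1^4$, $A_2T_2$&$2^3(1)$&0.103&0.011\\\hline
$G_2$&$A_1\tilde A_1$, $A_2$; $\tilde A_2$ if $p=3$&$2^3(1)$&0.142&0.005\\\hline
$F_4$&$B_4$, $D_4$, $A_2\tilde A_2$; $A_1C_3$ if $p\ne2$; $C_4$, $\tilde D_4$, $B_2^2$ if $p=2$&$2^3(A_1)$, $3^3(1)$&0.29&0.179\\\hline
$E_6$&$A_1A_5$, $A_2^3$, $D_4T_2$, $D_5T_1$&$2^3(A_2)$, $3^2(A_2)$, $3^2(G_2)$, $3^3(1)$&0.19&0.127\\\hline
$E_7$&$A_1D_6$, $A_7$, $A_2A_5$, $A_1^3D_4$, $A_1^7$, $E_6T_1$&$2^2(F_4)$, $2^2(D_4)$, $2^3(C_3)$, $3^3(A_1)$&0.41&0.192\\\hline
$E_8$&$A_1E_7$, $D_8$, $A_8$, $A_2E_6$, $D_4^2$, $A_4^2$, $A_2^4$, $A_1^8$&$2^3(F_4)$, $2^5(1)$, $2^6(A_1)$, $3^3(G_2)$, $3^3(A_2)$, $5^3(1)$&0.69&0.29\\\hline
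\end{tabular}
\end{table}

\begin{proof}
Let $H$ be of the third kind. In types $B_2$ and $D_4$, the subgroups lying in a conjugate of $A_0$ contribute at most $\delta$ and $3\delta$, respectively. So in these types we may assume that $\langle H,\sigma\rangle$ interchanges the root lengths or induces triality.

Choose a minimal normal subgroup $E\le G$ of $H$. It is an elementary abelian $r$-group with $r\ne p$. If $E$ is toral, then $C_{\oG}(E)^\circ$ is a proper subgroup of maximal rank. So one of the following two cases occurs.

\emph{Case 1: $H$ normalizes a proper $\sigma$-stable connected subgroup of maximal rank.} Take a maximal such subgroup $K$. It is reductive and is not a torus. For exceptional $\oG$, the classification of subgroups of maximal rank \cite[\S2]{LSS} shows that $K$ appears in Table \ref{T1}. In $D_4$, the nonempty proper subsystems whose class is invariant under triality are $A_2$, $A_1$, $3A_1$ and $4A_1$. Each of $A_1$ and $3A_1$ lies in a unique $4A_1$. In $B_2$ there is no such $K$.

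\emph{Case 2: there is no such subgroup, and $E$ is not toral.} This is impossible in type $B_2$, since $r$ is odd. For exceptional $\oG$, the nontoral elementary abelian subgroups and their normalizers are classified in \cite{Gri,AGMV,Yu}, and in every characteristic other than $r$ in \cite{ADL}. Those whose normalizer in the automorphism group of $\oG$ is irreducible are listed in Table \ref{T1}, one class for each entry. For $E=r^k$ the group $W_E$ is $\mathrm{SL}_k(r)$, except that it is $\GL_3(2)\wr\Sym_2$ for $2^6$.

The irreducible maximal solvable subgroups of $\GL_3(r)$, $r\le5$, and of $\GL_5(2)$ are the Singer normalizers and, for odd $r$, the monomial groups. For $2^6$ we use $\mu\le w(W_E)$. This gives
$$\begin{array}{c|ccccccc}
E&2^2&2^3&2^5&2^6&3^2&3^3&5^3\\\hline
\mu\le&1/6&1/21&1/155&0.09&1/24&0.068&0.022
\end{array}$$

Now let $\oG$ have type $D_4$, so $|E|=2^k$ with $k\ge2$. Commutators and squares in $\mathrm{Spin}_8$ define maps $b\colon E\times E\to Z$ and $Q\colon E\to Z$, where $Z\simeq2^2$ is its centre.

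Suppose $b\ne0$. Then $\sigma$ is untwisted, since it fixes $E$ pointwise. So $H$ permutes transitively the three forms $b_z=b\bmod\langle z\rangle$. Their sum is zero and their common radical is trivial. The module $Z$ is a quotient of $\Lambda^2E$, which excludes $k=2,3,5$. For $k=3,5$, use the Singer cycle in the image of $H$. If $b_z$ has rank $2$, then $k=3$. Otherwise the preimage of $E$ has at most two constituents on the natural module of $\mathrm{Spin}_8/\langle z\rangle$, and it follows that $b_z$ is nondegenerate with $k\in\{4,6\}$. An involution $x$ has trace $-4$ on the Lie algebra if $Q(x)=0$, and trace $4$ otherwise. Moreover, $Q$ has $(2^k\pm3\cdot2^{k/2})/4$ zeros. Hence
$$\dim C_{\oG}(E)=2+(32\mp6\cdot2^{k/2})/2^k,$$
which is not an integer.

Thus $b=0$. Two commuting semisimple elements of $\mathrm{Spin}_8$ lie in a torus, so $k\ge3$. The homomorphism $Q$ then vanishes by irreducibility. The preimage of $E$ in $\mathrm{SO}_8$ is a doubly even code of length $8$ and dimension at least $4$, that is, the Hamming code. So $E=2^3$, and $N=N_{\oG}(E)$ is the monomial group $2^6{:}\mathrm{AGL}_3(2)$.

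If $\sigma$ is untwisted, it acts on $N$ as conjugation by a unique $2$-element, which $H$ centralizes. This element is trivial, since we are not in Case 1. So for untwisted $\sigma$ there is one $G$-class of subgroups $E$, and it contributes at most $8/|N|<0.0001$.

It remains to add the contributions given by Lemma \ref{rec}. By induction $w(G_i)\le1/(2d_i)$, except that we use $1/d_i$ for $E_6$ and $E_7$. In $A_1^4<D_4$ there are at least two $\sigma$-orbits of components. For odd $p$, in the order of Table \ref{T1}, the sums are
\begin{align*}
D_4:\ &3/40+1/48+0.0064+0.0001,\qquad{}^3D_4:\ 1/48+0.0064+1/21,\\
G_2:\ &1/24+0.026+0.026+1/21,\\
F_4:\ &0.063+0.103+0.026+0.027+(0.002+0.068),\\
E_6:\ &0.027+0.026+0.026+0.032+(0.002+0.002+0.006+0.068),\\
E_7:\ &0.027+0.063+0.038+0.047+0.063+0.095\\
&\quad+(0.049+0.018+0.003+0.003),\\
E_8:\ &0.124+0.063+0.063+0.121+0.103+0.063+0.026+0.063\\
&\quad+(0.014+0.007+0.004+0.010+0.002+0.022).
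\end{align*}
For $p=2$, omitting zero terms and collecting those of Case 2, they are
\begin{align*}
D_4:\ &0.006+0.005,\qquad G_2:\ 0.005,\\
F_4:\ &3\cdot0.028+2\cdot0.011+0.005+(0.068),\\
E_6:\ &0.014+0.005+0.011+0.028+(0.069),\\
E_7:\ &0.014+0.028+0.017+0.006+0.127,\\
E_8:\ &0.096+3\cdot0.028+0.069+0.011+0.005+(0.023).\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lie}
Let $S\ne{}^2F_4(2)'$ be a simple group of Lie type.
\begin{itemize}
\item[(a)] $w(S)\le1$. If $S$ is classical, a Suzuki group or ${}^3D_4(q)$, then $w(S)\le1/2$.
\item[(b)] $w(L_3^\pm(q))\le0.28$ for $q\ge3$, and the bounds of Table \ref{T2} hold.
\end{itemize}
\end{Lemma}

\begin{table}[ht]\centering\small
\caption{The three terms of \eqref{basic} and the bound used for $w(S)$}\label{T2}
\begin{tabular}{|l|l|l||l|l|l|}\hline
$L_3(4)$&.049, .204, .014&.28&$U_6(2)$&.002, .117, .024&.15\\
$U_4(2)$&.029, .159, .028&.28&$\Omega_7(3)$&.002, .085, .043&.13\\
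$U_4(3)$&.005, .163, .102&.28&$\Omega_8^+(2)$&.010, .097, .011&.12\\
$\Sp_6(2)$&.017, .181, .028&.28&$U_5(2)$&.001, .077, .014&.1\\
$L_5(2)$&.031, .105, .028&.28&$\Sp_4(4)$&.005, .067, .028&.1\\
$G_2(5)$&.001, .042, .142&.28&$\Sp_8(2)$&.003, .091, .001&.1\\
$F_4(2)$&.001, .086, .179&.28&$\Omega_{10}^-(2)$&.003, .044, .028&.1\\
${}^2E_6(2)$&.001, .062, .282&.35&$G_2(4)$&.001, .067, .005&.1\\
$U_3(3)$&.005, .121, .026&.16&${}^3D_4(2)$&.001, .080, .011&.1\\
$Sz(8)$&.003, .141, 0&.15&&&\\\hline
\end{tabular}
\end{table}

\begin{proof}
We regard $\Sp_4(2)'$, $L_3(2)$, ${}^2G_2(3)'$, $G_2(2)'$ and $\mathrm{PSp}_4(3)$ as $L_2(9)$, $L_2(7)$, $L_2(8)$, $U_3(3)$ and $U_4(2)$. Rank one is covered by Lemma \ref{A1}.

For classical $S$, substitute Lemmas \ref{delta} and \ref{beta} into \eqref{basic}. The middle term is at most $dq^{-l}\prod(1-q^{-e_i})^{-1}$, where the $e_i$ are the degrees of the Weyl group. The largest bounds obtained are $0.497$ for $\mathrm P\Omega_8^+(3)$, $0.482$ for $L_4(2)$, and $0.476$ for $U_4(3)$.

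For exceptional $S$ we have $\gamma=0$ outside the types $E_l$. In these types $\gamma\le\sum w(C)/|T_\sigma|$, over the classes of maximal tori $T$ with nonsolvable $C=N_G(T)/T_\sigma$. Up to sign, the corresponding classes of the Weyl group \cite{Car} are
\begin{itemize}
\item $\varnothing$, $A_1$ for $E_6$;
\item $\varnothing$, $A_1$, $A_2$ for $E_7$;
\item $\varnothing$, $A_1$, $2A_1$, $A_2$, $A_3$, $A_2{+}A_1$, $A_4$, $4A_2$, $2A_4$, $2D_4(a_1)$ for $E_8$.
\end{itemize}
In each case $w(C)\le1/4$. The sum of $1/|T_\sigma|$ is less than $1.8$ for untwisted $E_l(2)$, and less than $1/40$ otherwise. So $\gamma\le0.45$ and $\gamma\le0.007$, respectively. Now \eqref{basic} gives $w(S)<0.85$ for all exceptional $S$, and $w(S)<0.44$ for the Suzuki groups and ${}^3D_4(q)$.

For (b), compute $\alpha$ from the actual parabolic subgroups. For the classical groups in Table \ref{T2} whose third term is below the general bound, evaluate the sums in the proof of Lemma \ref{delta} for the blocks that occur. For ${}^2E_6(2)$, use in Lemma \ref{rec} that $w(L_2(2))=1/6$ and that the nontrivial central tori have at least three rational points. Here $\gamma<0.0014$.
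\end{proof}

\section{Proof of Theorem \ref{main}}

For a nonabelian simple group $S$, let $v(S)|S|$ be the number of maximal solvable subgroups of $\Aut(S)$ that normalize no subgroup of prime order of $S$. Put $z(S)=\sum w(N_S(X))$, over the classes of subgroups $X\le S$ of prime order. By Lemma \ref{cover}(b),
$$w(S)\le z(S)+v(S).$$

\begin{Lemma}\label{spor}
The bounds of Table \ref{T3} hold. In particular, $w(S)<1$ for the sporadic groups and for ${}^2F_4(2)'$.
\end{Lemma}

\begin{table}[ht]\centering\small
\caption{Upper bounds for $z(S)$ and $v(S)$}\label{T3}
\begin{tabular}{|lll|lll|lll|lll|}\hline
$S$&$z$&$v$&$S$&$z$&$v$&$S$&$z$&$v$&$S$&$z$&$v$\\\hline
$M_{11}$&.12&.19&$J_3$&.10&.02&$Co_1$&.19&.74&$HN$&.11&.25\\
$M_{12}$&.16&.11&$J_4$&.06&.17&${}^2F_4(2)'$&.03&.12&$Th$&.06&.13\\
$M_{22}$&.14&.22&$HS$&.15&.06&$G_2(3)$&.05&.15&$Fi_{22}$&.14&.77\\
$M_{23}$&.15&.08&$McL$&.12&.06&$Ru$&.10&.27&$Fi_{23}$&.52&.28\\
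$M_{24}$&.16&.27&$Suz$&.17&.46&$O'N$&.08&.19&$Fi_{24}'$&.29&.59\\
$J_1$&.26&.01&$Co_3$&.32&.28&$He$&.19&.12&$\mathbb B$&.22&.70\\
$J_2$&.24&.07&$Co_2$&.06&.29&$Ly$&.10&.29&$\mathbb M$&.68&.17\\\hline
\end{tabular}
\end{table}

\begin{proof}
The normalizers of subgroups of prime order are listed in \cite[Tables 5.3a--z]{GLS} and \cite{Atlas}. Multiplying the weights of their composition factors and adding gives the entries $z(S)$.

Let $H$ be counted by $v(S)$. It normalizes a subgroup $M=M_1\cap S$, where $M_1$ is a core-free maximal subgroup of $S$ or of $\Aut(S)$. These subgroups are listed in \cite{Atlas,Wil,DLP}. By Lemma \ref{cover}(b) and its proof, the $S$-class of $M$ contributes to $v(S)$ at most
\begin{itemize}
\item $0$, if $M$ has a characteristic subgroup of prime order;
\item $v(T)/|M:T|$, if $M$ is almost simple with socle $T$;
\item $w(M)$, otherwise.
\end{itemize}
In the second rule we take $v(T)$ from Table \ref{T3} or use $v(T)\le w(T)$, with three refinements.

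First note that $H\cap S$ is not $\Alt_4$ or $\Sym_4$ unless $S=M_{11}$. Otherwise its normal four-group would be self-centralizing in $S$ by Lemma \ref{WH}. A Sylow $2$-subgroup of $S$ would then be dihedral or semidihedral.

(1) Let $T=L_2(q)$, with $\Alt_5=L_2(5)$. By the proof of Lemma \ref{A1}, only Borel subgroups and four-groups contribute. The former give $(2,q-1)/(q^2-q)$, and only if $q$ is not prime. The latter give $1/12$, and only if $q$ is odd and either $S=M_{11}$ or $M$ contains a field automorphism.

(2) After $\Alt_4$ and $\Sym_4$ are discarded, $M=\Alt_7$ contributes at most $1/36$, and $M=M_{11}$ at most $1/72+1/144$.

(3) Let $T=L_3^\eta(q)$ with $q\ge3$. By Lemma \ref{frame}, only parabolic subgroups, frames of three one-dimensional blocks, and blocks of type $(1,3)$ contribute. They give $\alpha$, $d/(6(q-\eta)^2)$ and, if $d=3$, $1/72$. The second term is absent for $L_3(4)$, where the torus meets $T$ in a group of order $3$. So $v(L_3(4))\le0.063$, $v(L_3(3))\le0.056$, and $v(T)\le0.033$ for the other groups that occur.

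These rules give all the entries $v(S)$ except those of $M_{23}$, $HS$ and $McL$. We display the three cases in which $z+v$ is largest.
\begin{itemize}
\item In $Co_1$, the subgroups $Co_2$, $Co_3$, $(\Alt_5\times J_2){:}2$, $(\Alt_7\times L_2(7)){:}2$, $(\Alt_6\times U_3(3)){:}2$ and $U_6(2){:}\Sym_3$ give $0.29+0.28+0.055+0.039+0.027+0.025$. The rest give less than $0.017$.
\item In $Fi_{22}$, the subgroups $\Omega_7(3)$ (twice), $G_2(3)$, ${}^2F_4(2)'$, $M_{12}$, $\Sym_{10}$ (twice) and $\Omega_8^+(2){:}\Sym_3$ give $0.26+0.15+0.12+0.11+0.1+0.02$. The rest give less than $0.006$.
\item In $\mathbb B$, the subgroups $Fi_{23}$, $Th$, $HN{:}2$, $L_3(3)$, $\Sym_5\times M_{22}{:}2$, $\mathrm P\Omega_8^+(3){:}\Sym_4$ and $M_{11}$ give $0.28+0.13+0.125+0.056+0.032+0.021+0.021$. The rest give less than $0.03$.
\end{itemize}

For the three remaining groups, choose $r$ with $R=O_r(H\cap S)\ne1$. Then $R$ is noncyclic, and $R=O_r(N_S(R))$ by maximality of $H$. We use the known local structure \cite{BS,AD}. For odd $r$, such an $R$ is a Sylow subgroup, or is $3^4$ or $3^{1+4}$ in $McL$. These contribute at most $0.007$ in each group.

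Let $r=2$. The group $N_S(R)$ centralizes no involution, for otherwise $H$ would do so, as $|\Out(S)|\le2$. Hence $N_S(R)$ lies in one of the following subgroups $M$:
\begin{align*}
M_{23}:\ &2^4{:}\Alt_7,\quad2^4{:}(3\times\Alt_5){:}2,\quad2^3{:}L_3(2);\\
HS:\ &4^3{:}L_3(2),\quad2^4.\Sym_6,\quad5{:}4\times\Alt_4;\\
McL:\ &2^4{:}\Alt_7\ \text{(two classes)}.
\end{align*}
For $M_{23}$ we have $H\le M$, and the three weights sum to less than $0.07$. For the other two groups we sum $w(N_M(R))$ over the classes of subgroups $R=O_2(N_M(R))$ of each $M$. This gives $0.01+0.018+0.025$ for $HS$, and $2\cdot0.023$ for $McL$.
\end{proof}

By Lemmas \ref{alt}, \ref{lie} and \ref{spor}, every nonabelian simple group $S$ has $a(S)\le|S|$. Theorem \ref{main} now follows from Lemma \ref{red}.

\section{Proof of Theorem \ref{poly} and Corollary \ref{cor}}

Let $\X$ be any complete class. We use three known facts. There is an absolute constant $c_0$ such that an almost simple group has at most $j^{c_0}$ core-free maximal subgroups of index $j$ \cite{MS,Lub}. An almost simple group is generated by three elements \cite{DL}. If a nonabelian simple group $T$ has a proper subgroup of index $j$, then $|\Out(T)|\le j$ \cite{AG}.

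Put $c=c_0+5$. By Lemma \ref{red}, it suffices to prove $a(T)\le|T|^c$ for simple $T$. We use induction on $|T|$, and may assume that $T$ is nonabelian and $T\notin\X$.

The number $a(T)$ is the sum of $|T:U|$ over the $T$-classes in $\mathcal U(T)$. For each class, choose an $\X$-maximal $H\le\Aut(T)$ with $H\cap T=U$, and a maximal subgroup $M$ of $A=HT$ containing $H$. Then $M$ is core-free and $|T:U|=|A:M|\,|M:H|$. Therefore
$$a(T)\le\sum_A\sum_Ms_\X(M).$$
Here $A$ runs over the groups $T\le A\le\Aut(T)$ with $A/T\in\X$, and $M$ over the core-free maximal subgroups of $A$.

Let $|A:M|=j$. Since $M/(M\cap T)$ is a solvable $\X$-group, induction gives
$$s_\X(M)\le a(M\cap T)\le(|T|/j)^c.$$
There are at most $|\Out(T)|^3\le j^3$ groups $A$. Hence
$$a(T)\le|T|^c\sum_{j\ge5}j^{3+c_0-c}<|T|^c,$$
and Theorem \ref{poly} is proved.

Finally, Theorem \ref{main} gives $\sum1/|H|\le1$, where $H$ runs over representatives of the classes of maximal solvable subgroups of $G$. This implies Corollary \ref{cor}(a). For solvable $G$, part (b) is Wall's theorem \cite{Wall}. For nonsolvable $G$, every solvable maximal subgroup is a maximal solvable subgroup, so Theorem \ref{main} applies.

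\end{document}
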